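\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QP}{\mathbb{Q}P^1}
\newcommand{\A}{\mathrm{A}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}

\begin{document}
\title{Thin fillings and gluing along Conway spheres}
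\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotelskiy, Watson, and Zibrowius decided when a union of two Conway tangles has thin knot Floer or Khovanov homology, provided that the tangles are not both exceptional. Their criterion combines a covering condition on rational fillings with side conditions on immersed curves. We give a criterion for all pairs of tangles, in both theories. We also replace the side conditions by a second covering condition, obtained by filling with the $(2,-3)$-pretzel tangle; this applies to all links in Khovanov theory and to all knots in Heegaard Floer theory. Finally, we determine exactly which sets of slopes occur as the thin fillings of a tangle. In particular, we prove their conjecture that such a set never consists of two points.
\end{abstract}

\maketitle

\section{Introduction}

When a sphere cuts a link into two four-ended tangles, one may ask:
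\begin{center}
{\em can thinness be read off from the two sides separately?}
\end{center}
The model for an answer comes from three-manifolds cut along a torus. Rasmussen and Rasmussen showed that the L-space fillings of a manifold with torus boundary form an interval as soon as there are two of them \cite{RR}. Hanselman, Rasmussen, and Watson proved that a union of two boundary incompressible pieces is an L-space precisely when the interiors of these intervals cover the circle of slopes \cite{HRW}. Kotelskiy, Watson, and Zibrowius found counterparts of both results for links \cite{KWZ}. The purpose of this paper is to sharpen their theorems.

Throughout, $\HH$ is either knot Floer homology $\HFK$ or reduced Khovanov homology $\Khr$, with its relative $\delta$-grading and with coefficients in $\F=\Z/2$. Statements that do not name the theory hold in both. A link $L$ is \textbf{thin} if $\HH(L)$ lies in one grading, and an \textbf{A-link} if $\HH(L)$ lies in gradings of one parity.

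\subsection*{Filling spaces}
We follow the conventions of \cite{KWZ}. Tangles may have closed components, $T^*$ is the mirror of $T$, and $Q_t$ is the rational tangle of slope $t\in\QP$. The rational fillings of a Conway tangle $T$ are the links $T(t)=Q_{-t}\cup T$, and its filling spaces are
\[
\Theta(T)=\{t\mid T(t)\text{ is thin}\},\qquad \A(T)=\{t\mid T(t)\text{ is an A-link}\}.
\]
For $X\subset\QP$ put $X^\m=\{-t\mid t\in X\}$. An \textbf{interval} is an arc with distinct rational endpoints, or the complement of a point. The arc $(s,s')$ runs from $s$ to $s'$ in the increasing direction; for example, $(\infty,a)=\{t\in\Q\mid t<a\}$. The distance between two slopes is $\Delta(p/q,p'/q')=|pq'-p'q|$.

By \cite[Theorems~1.8 and~1.9]{KWZ}, $\A(T)$ is empty, a point, or an interval, while $\Theta(T)$ might also consist of two points. That the last case never occurs is \cite[Conjecture~7.13]{KWZ}. We prove this conjecture as part of a complete list.

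\begin{theorem}[Characterization of filling spaces]\label{thm:spaces}
For $X\subset\QP$, the following are equivalent:
\begin{enumerate}
\item $X=\Theta(T)$ for some Conway tangle $T$;
\item $X=\A(T)$ for some Conway tangle $T$;
\item $X$ is empty, a point, the complement of a point, a closed or half-open interval, or an open interval $(s,s')$ with $s\neq s'$ and $\Delta(s,s')$ even.
\end{enumerate}
\end{theorem}

\subsection*{Gluing without immersed curves}
According to \cite[Theorem~1.12]{KWZ}, the link $T_1\cup T_2$ is an A-link if and only if $\A^\m(T_1)\cup\A(T_2)=\QP$ and the immersed curve invariants of the tangles satisfy further conditions at common endpoints. These conditions cannot be expressed through the filling spaces; see Example~\ref{exa:necessary}. It turns out that one more test tangle supplies the missing information.

The thin filling space of the pretzel tangle $P_{2,-3}$ is a half-open interval whose endpoints have distance one \cite[Section~7.3]{KWZ}. Let $J$ be a closed arc whose endpoints have distance one, and let $s$ be one of them. By twisting the ends of $P_{2,-3}$ or of its mirror, we obtain a tangle $P_{J,s}$ with
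\[
\Theta(P_{J,s})=(\QP\smallsetminus J)\cup\{s\}.
\]
We call $P_{J,s}^*\cup T$ a \textbf{pretzel filling} of $T$ of slope $s$, and set
\[
\A_\star(T)=\{s\mid\text{some pretzel filling of $T$ of slope $s$ is an A-link}\}.
\]

\begin{theorem}[A-link Gluing Theorem]\label{thm:A}
Let $L=T_1\cup T_2$. In Heegaard Floer theory, assume that the Conway sphere meets only one component of $L$. Then $L$ is an A-link if and only if
\[
\A^\m(T_1)\cup\A(T_2)=\QP
\quad\text{and}\quad
\A_\star^\m(T_1)\cup\A_\star(T_2)=\QP.
\]
\end{theorem}

\subsection*{Gluing exceptional tangles}
The Thin Gluing Theorem \cite[Theorem~1.15]{KWZ} excludes pairs of so-called exceptional tangles, and in Heegaard Floer theory its conclusion can fail for such pairs \cite[Example~7.15]{KWZ}. We account for them by an integer that can be read off from rational fillings.

\begin{definition}\label{def:defect}
A tangle $T$ has \textbf{defect} $\kappa\neq0$ if $\A(T)$ is an interval with interior $(s,s')$, where $s\ne s'$, and there are $\alpha,\beta>0$ with the following property. For all $t\in(s,s')$, the Poincar\'e polynomial $\sum_\delta\dim\HH_\delta(T(t))\,x^\delta$ equals
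\[
\alpha\,\Delta(t,s)+\beta\,\Delta(t,s')\,x^{\kappa}
\]
up to a positive constant factor and a power of $x$.
\end{definition}

The tangles with a defect are exactly the exceptional ones (Lemma~\ref{lem:defect}).

\begin{theorem}[Thin Gluing Theorem]\label{thm:thin}
Let $T_1$ and $T_2$ be any two Conway tangles. Then $T_1\cup T_2$ is thin if and only if it is an A-link and one of the following holds:
\begin{enumerate}
\item[(a)] $\Theta^\m(T_1)\cup\Theta(T_2)=\QP$;
\item[(b)] both tangles have a defect, the defects are equal, and $\partial\A^\m(T_1)=\partial\A(T_2)$.
\end{enumerate}
If $T_1\cup T_2$ is thin and \textnormal{(b)} holds, each tangle has exactly one thin rational filling.
\end{theorem}

\begin{corollary}\label{cor:filling}
Every Conway tangle in a thin link has a thin rational filling.
\end{corollary}

Together, Theorems~\ref{thm:A} and~\ref{thm:thin} decide the thinness of any knot from rational and pretzel fillings of its two tangles. The gluing theorems of \cite{KWZ} were recently extended to Khovanov homology over all fields \cite{KWZ26}. Theorem~\ref{thm:thin}, Corollary~\ref{cor:filling}, and the exclusion of two-point spaces hold in that generality too; see Remark~\ref{rem:fields}.

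One gap remains. In Heegaard Floer theory, if the sphere meets two components, we obtain Theorem~\ref{thm:A} only under an assumption on local systems (Remark~\ref{rem:inhibited}). We also do not address the conjectures of \cite{KWZ} on the support of Khovanov homology and on Khovanov exceptional tangles. Our results are independent of them.

\subsection*{How to read this paper}
Section~\ref{sec:phases} collects what we need about multicurves. Sections~\ref{sec:HF} and~\ref{sec:Kh} rule out two-point filling spaces and are independent of each other. The first follows the invariant $\upsilon$ of Ozsv\'ath, Stipsicz, and Szab\'o along a path in the Farey graph. The second uses the Jones polynomial at a root of unity. Section~\ref{sec:gluing} deduces the gluing theorems from these results and those of \cite{KWZ}. Section~\ref{sec:examples} constructs the tangles required by Theorem~\ref{thm:spaces}. Numbered references to \cite{KWZ} follow the arXiv version.

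\section{Multicurves and their phases}\label{sec:phases}

\subsection{The tangle invariants}
Write $\Gamma(T)$ for the multicurve $\operatorname{HFT}(T)$ of \cite{pqMod,pqSym} or the multicurve $\Khr(T)$ of \cite{KWZ19}, according to the theory. It is a finite collection of $\delta$-graded immersed curves with local systems on the four-punctured sphere. The \textbf{connectivity} of a tangle is the way in which it pairs its four ends, and the connectivity of a slope $s$ is that of $Q_s$. Two slopes have the same connectivity if and only if their distance is even. We use the following known facts.

\begin{enumerate}
\item[(M1)] There is a relatively graded isomorphism $\HH(T_1\cup T_2)^{\oplus n}\cong\bigoplus\HF(\gamma_1,\gamma_2)$, where the sum runs over all components $\gamma_1\in\Gamma(T_1^*)$ and $\gamma_2\in\Gamma(T_2)$. In Heegaard Floer theory, $n=1$ if the two tangles have the same connectivity. In all other cases $n=2$. See \cite[Theorems~3.5 and~5.8]{KWZ}.

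\item[(M2)] Every component $\gamma$ is either \emph{rational} or \emph{special}, and is linear of some slope $s(\gamma)\in\QP$. The invariant of $Q_s$ is a single rational curve $\rr(s)$. The invariant commutes with twisting the tangle ends, which acts on slopes through $PSL(2,\Z)$, and with mirroring, which negates slopes. See \cite[Sections~3 and~5]{KWZ}.

\item[(M3)] Fix an increasing identification $\R P^1\cong\R/\Z$. The grading gives each component a \textbf{phase} $\phi(\gamma)\in\R$ lifting its slope, well defined up to an integer shift of the whole multicurve. If $s(\gamma)\neq s(\gamma')$, then $\HF(\gamma,\gamma')$ is non-zero and lies in the grading $\lfloor\phi(\gamma')-\phi(\gamma)\rfloor$, up to a universal constant. See \cite[Remark~2.1, Lemmas~4.17 and~6.7, Theorems~4.27 and~6.16]{KWZ}.

\item[(M4)] If $s(\gamma)=s(\gamma')$, then $\HF(\gamma,\gamma')$ either vanishes or contains gradings of both parities. It vanishes if one curve is rational and the other special. Call $\gamma$ \textbf{active} if $\HF(\rr(s(\gamma)),\gamma)\neq0$. Two active curves of the same slope have non-zero Floer homology. If two tangle invariants both have special components of slope $s$, then some pair of these has non-zero Floer homology. In Khovanov theory, every rational component is active. See \cite[Theorem~3.10, Lemmas~4.20, 4.22, and~6.10]{KWZ}.

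\item[(M5)] In Heegaard Floer theory, the slope of each rational component of $\Gamma(T)$ has the connectivity of $T$ \cite[Lemma~3.11]{KWZ}.
\end{enumerate}

Active curves are rational. In Heegaard Floer theory, the inactive rational curves are those called inhibited in \cite{KWZ}.

For each component $\gamma$ there is a constant $m_\gamma>0$ such that
\begin{equation}\label{eq:dim}
\dim\HF(\rr(t),\gamma)=m_\gamma\,\Delta(t,s(\gamma))\qquad\text{for all }t\neq s(\gamma).
\end{equation}
Indeed, the lifts of both curves to the torus that double covers the sphere can be drawn almost straight. All their intersection points then have the same sign, so they are counted by the homological intersection number.

\subsection{Filling spaces}
By (M1), (M3), and (M4), a slope $t$ with lift $\tau\in\R$ lies in $\Theta(T)$ if and only if no active component has slope $t$ and $\lfloor\phi(\gamma)-\tau\rfloor$ takes the same value on all components of slope different from $t$. The same holds for $\A(T)$, with values taken modulo $2$.

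The tangle $T$ is \textbf{exceptional} if $\Gamma(T)$ has exactly two phases, these lift different slopes, and they differ by more than $1$. This restates \cite[Definitions~4.24 and~6.11]{KWZ}. The next lemma summarizes \cite[Section~2.1 and Proposition~2.13]{KWZ}, applied through \cite[Theorems~4.27 and~6.16]{KWZ}.

\begin{lemma}\label{lem:shape}
Let $X$ be $\Theta(T)$ or $\A(T)$.
\begin{enumerate}
\item $X$ is empty, a point, an interval, or (only for $X=\Theta(T)$) two points.
\item Every point of $\partial X$ is the slope of a component of $\Gamma(T)$, and no interior point of $X$ is.
\item If $X$ is an interval, an endpoint lies in $X$ if and only if no active component has that slope.
\item If $\Theta(T)$ is an interval, then $\A(T)=\Theta(T)$.
\item If $\Theta(T)$ consists of two points, then $T$ is exceptional and has no active component.
\end{enumerate}
\end{lemma}

\subsection{Exceptional tangles}
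Suppose that $\Gamma(T)$ has exactly two phases $\phi$ and $\phi'$, lifting distinct slopes $s$ and $s'$. Let $\ell\in(0,1)$ be the length of the arc $(s,s')$ in $\R/\Z$. Define the integer $k(s,s')$ by
\begin{equation}\label{eq:k}
\phi'-\phi=k(s,s')-1+\ell,
\end{equation}
and define $k(s',s)$ in the same way from the other arc. Then $k(s,s')+k(s',s)=1$, and $T$ is exceptional if and only if $k(s,s')\notin\{0,1\}$.

A slope $t\in(s,s')$ has a lift $\tau\in(\phi,\phi+\ell)$, for which $\lfloor\phi-\tau\rfloor=-1$ and $\lfloor\phi'-\tau\rfloor=k(s,s')-1$. By \eqref{eq:dim}, the Poincar\'e polynomial of $\HF(\rr(t),\Gamma(T))$ is therefore a power of $x$ times
\begin{equation}\label{eq:two}
\alpha\,\Delta(t,s)+\beta\,\Delta(t,s')\,x^{k(s,s')},
\end{equation}
where $\alpha,\beta>0$ do not depend on $t$.

\begin{lemma}\label{lem:defect}
A tangle has a defect if and only if it is exceptional. In that case, the defect is the even one of $k(s,s')$ and $k(s',s)$, and $\partial\A(T)=\{s,s'\}$. Mirroring preserves the defect.
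\end{lemma}

\begin{proof}
If $T$ is exceptional, label the slopes so that $k(s,s')$ is even. Applying \eqref{eq:two} to both arcs shows that $\A(T)$ has interior $(s,s')$ and that $T$ has defect $k(s,s')$.

Conversely, suppose that $T$ has defect $\kappa$, with $s$ and $s'$ as in Definition~\ref{def:defect}. Then $\kappa$ is even. No component has slope in $(s,s')$, so the relative gradings of the spaces $\HF(\rr(t),\gamma)$ do not depend on $t\in(s,s')$. This divides the components into two groups, whose total contributions \eqref{eq:dim} are in the ratio $\alpha\Delta(t,s):\beta\Delta(t,s')$. Letting $t$ tend to $s$ shows that all curves in the first group have slope $s$. Likewise, all curves in the second have slope $s'$. Curves of equal slope that contribute to the same grading have equal phase. So there are exactly two phases, and $k(s,s')=\kappa\notin\{0,1\}$.

Mirroring replaces $(s,s')$ by $(-s',-s)$ and $x$ by $x^{-1}$. Each of these changes the sign of $\kappa$ in Definition~\ref{def:defect}, so the defect is preserved.
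\end{proof}

\section{Heegaard Floer thin fillings}\label{sec:HF}

The aim of this section is the following result.

\begin{theorem}\label{thm:HFactive}
In Heegaard Floer theory, every exceptional tangle has an active component.
\end{theorem}

The fillings of an exceptional tangle have homology on two diagonals. We single out one of them by means of a concordance invariant, and show that this choice cannot change as the slope varies. The behaviour of concordance invariants under a varying filling was studied in Khovanov theory by Lewark and Zibrowius \cite{LZ}.

\subsection{Absolute gradings}
In this section we use the absolute grading $\delta=M-A$ for oriented links, normalized as in \cite{OSS,grid}. Up to a shift, it is the negative of the grading used elsewhere in this paper.

Ozsv\'ath, Stipsicz, and Szab\'o define a finitely generated free graded complex $\operatorname{CFL}'(L)$ over $\F[U]$, whose reduction modulo $U$ computes $\HFK(L)$ \cite[Section~2]{OSS}. Its homology is not torsion. Let $\upsilon(L)$ be the largest grading of a homogeneous non-torsion class; this is their $\upsilon_{max}(L)$. We need three facts.

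\begin{enumerate}
\item[(U1)] $\HFK(L)$ is non-zero in grading $\upsilon(L)$. Changing the orientation of $L$ shifts $\upsilon(L)$ and all gradings of $\HFK(L)$ by the same amount.
\item[(U2)] If $L_0$ is obtained from $L$ by an oriented saddle move and has one more component, then $\upsilon(L)-\upsilon(L_0)\in\{0,1\}$ \cite[Theorem~5.2]{OSS}.
\item[(U3)] For an oriented skein triple in which $L_0$ has one more component than $L_\pm$, there is an exact sequence \cite{OSskein}, \cite[Theorem~9.1.1]{grid}
\[
\dots\to\HFK_\delta(L_+)\to\HFK_\delta(L_-)\to\HFK_{\delta-1}(L_0)\to\HFK_{\delta-1}(L_+)\to\cdots
\]
\end{enumerate}

The first part of (U1) holds because $\operatorname{CFL}'(L)$ splits into complexes of rank one and complexes $\F[U]\xrightarrow{U^j}\F[U]$, and the summands of rank one survive modulo $U$. The second part holds because the differential and the relative grading of $\operatorname{CFL}'(L)$ treat the two kinds of basepoints alike.

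\subsection{Following $\upsilon$ through the Farey graph}

\begin{proof}[Proof of Theorem~\ref{thm:HFactive}]
Suppose that $T$ is exceptional and has no active component. Since $k(s,s')+k(s',s)=1$ and neither number is $0$ or $1$, we may label the two slopes so that $k(s,s')\geq2$. Put $D=-k(s,s')$ and $I=[s,s']$. For $t\in I$, let $\varepsilon_t=1$ if $t$ has the connectivity of $T$, and let $\varepsilon_t=\frac12$ otherwise. By (M1) and \eqref{eq:two}, for any orientation of $T(t)$ there is an integer $a(t)$ such that the Poincar\'e polynomial of $\HFK(T(t))$ is
\[
x^{a(t)}R_t,\qquad\text{where}\quad R_t=\varepsilon_t\bigl(\alpha\,\Delta(t,s)+\beta\,\Delta(t,s')\,x^{D}\bigr).
\]
This also holds at $t=s$ and $t=s'$, by \eqref{eq:dim} and the absence of active components. By (U1), the number
\[
w(t)=\upsilon(T(t))-a(t)
\]
lies in $\{0,D\}$ and does not depend on the orientation. At each endpoint of $I$, the polynomial $R_t$ has only one term, so $w(s)=D$ and $w(s')=0$.

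\smallskip
\emph{Claim. Let $t,t_0\in I$ have distance one. Suppose that $t_0$ has the connectivity of $T$ and that $\{t,t_0\}\neq\{s,s'\}$. Then $w(t)=w(t_0)$.}
\smallskip

Choose primitive vectors $v,v_0\in\Z^2$ representing $t,t_0$ whose positive combinations represent the subarc of $I$ between them. Let $t_2$ be the slope of $v+2v_0$. It has the connectivity of $t$, so $\varepsilon_{t_2}=\varepsilon_t=\frac12$, while $\varepsilon_{t_0}=1$. Neither $s$ nor $s'$ lies in the interior of the subarc, so $\Delta(\,\cdot\,,s)$ and $\Delta(\,\cdot\,,s')$ are linear on the cone spanned by $v$ and $v_0$. Hence
\begin{equation}\label{eq:add}
R_{t_2}=R_t+R_{t_0}.
\end{equation}

In the basis $(v+v_0,v_0)$, the slopes $t$ and $t_2$ become $\pm1$. So $T(t)$ and $T(t_2)$ differ by a crossing change, and $T(t_0)$ is a smoothing of that crossing. As $T(t_0)$ has one more component than $T(t)$, it is the oriented smoothing. Orient the three links as a skein triple.

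By \eqref{eq:add} at $x=1$, the dimension for $T(t_2)$ is the sum of the other two dimensions. The sequence (U3) therefore breaks into short exact sequences with $T(t_2)$ in the middle. This gives
\[
x^{a(t_2)}(R_t+R_{t_0})=x^{a(t)}R_t+x^{a(t_0)+\eta}R_{t_0},
\]
where $\eta=0$ if $T(t_2)=L_+$ and $\eta=1$ if $T(t_2)=L_-$.

The left-hand side is supported in the degrees $a(t_2)$ and $a(t_2)+D$, and all coefficients are non-negative. At least one of $t,t_0$ is interior to $I$. The corresponding summand on the right has two terms, so the power of $x$ in front of it is $x^{a(t_2)}$. Cancelling that summand shows the same for the other one. Thus $a(t)-a(t_0)=\eta\in\{0,1\}$.

The link $T(t_0)$ is obtained from $T(t)$ by an oriented saddle move, so (U2) now gives $|w(t)-w(t_0)|\leq1$. Since $w$ takes values in $\{0,D\}$ and $|D|\geq2$, the claim follows.

\smallskip
Any two slopes are joined, inside either arc between them, by a sequence of slopes at consecutive distance one. Choose such a sequence from $s$ to $s'$ in $I$ that contains an interior point of $I$. If neither of two consecutive slopes has the connectivity of $T$, insert their mediant in $I$, which does. The claim then applies to every consecutive pair, and yields $w(s)=w(s')$. This is a contradiction.
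\end{proof}

\section{Khovanov thin fillings}\label{sec:Kh}

\subsection{Existence of an active component}
In Khovanov theory, the analogue of Theorem~\ref{thm:HFactive} holds for all tangles. The argument is a local form of the fact that the Jones polynomial does not vanish at a primitive third root of unity.

\begin{proposition}\label{prop:Khactive}
In Khovanov theory, every Conway tangle has an active component.
\end{proposition}

\begin{proof}
The multicurve $\Khr(T)$ encodes a bigraded complex over a quiver algebra $\mathcal B$ with two idempotents. This complex is the mapping cone of a central element $H$ of quantum degree $-2$, acting on the delooped cube of resolutions of $T$. The components of the multicurve correspond to direct summands, up to homotopy, and $\HF$ is the homology of the morphism complex \cite[Theorem~1.5]{KWZ19}; see also \cite[Section~5.1]{KWZ}.

Let $\zeta=e^{\pi i/3}$. For a finitely generated bigraded complex $Y$, put
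\[
e(Y)=\sum_y(-1)^{h(y)}\zeta^{q(y)},
\]
where the sum runs over the generators, and $h$ and $q$ are the homological and quantum gradings. This is additive and invariant under homotopy equivalence.

Each circle in a resolution contributes the factor $\zeta+\zeta^{-1}=1$. So the cube of a diagram with $n$ crossings has $e=\pm\zeta^j(1-\zeta)^n$ for some $j$. Passing to the mapping cone multiplies this by $\zeta-\zeta^{-1}$, up to a root of unity. Hence $e(\Khr(T))\neq0$ for every tangle $T$.

For idempotents $\iota,\iota'$, the graded dimension of $\iota\mathcal B\iota'$ is
\[
\frac{1+q^{-2}}{1-q^{-2}}\quad\text{if }\iota=\iota',
\qquad\qquad
\frac{q^{-1}}{1-q^{-2}}\quad\text{if }\iota\neq\iota'.
\]
At $q=\zeta$, these two functions take the same non-zero value $c$. The graded Euler characteristic of $\operatorname{Mor}(Y,Y')$ is thus a rational function whose value at $\zeta$ is $c\,\overline{e(Y)}\,e(Y')$.

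Choose a component $\gamma$ of $\Khr(T)$ with $e(\gamma)\neq0$, and let $s$ be its slope. We also have $e(\rr(s))\ne0$, because $\rr(s)=\Khr(Q_s)$. So $\HF(\rr(s),\gamma)$ has non-zero Euler characteristic, and $\gamma$ is active.
\end{proof}

With Lemma~\ref{lem:shape}(5), Theorem~\ref{thm:HFactive} and Proposition~\ref{prop:Khactive} prove \cite[Conjecture~7.13]{KWZ}:

\begin{corollary}\label{cor:two}
In neither theory does $\Theta(T)$ consist of two points.\qed
\end{corollary}

\subsection{Connectivity}
We also need the analogue of (M5). For rational components of odd length it is known; see \cite{KLMWZ,KWZ26}. Over $\F$, it follows for all lengths from Jaeger's argument for sliding weights through crossings \cite{Jaeger}, which we recall in the proof.

\begin{lemma}\label{lem:conn}
The slope of each active component of $\Khr(T)$ has the connectivity of $T$.
\end{lemma}

\begin{proof}
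After twisting, it suffices to show that no active component has slope $\infty$ if $\infty$ does not have the connectivity of $T$. Choose points $p,p'$ on the two closing arcs of $T(\infty)$. They lie on the same component. Let $(C,d)$ be the reduced Khovanov complex of $T(\infty)$, and let $x_r$ denote the action of a dot at a point $r$. For $n\geq1$, consider
\[
C_n=\bigl(C\otimes\F[\lambda]/(\lambda^n),\ d+\lambda(x_p+x_{p'})\bigr).
\]
By the standard simplification of a twist region \cite[Section~6.2]{Khovanov}, \cite{BN}, the complex of $T(n)$ is homotopy equivalent to the cone of a map between $C_n$ and the complex of $T(0)$.

Let $r,r'$ lie on one strand, on either side of a crossing. Let $h$ be the saddle map from the $1$-resolution to the $0$-resolution of that crossing. Then $h$ commutes with all dots, and
\[
h^2=0,\qquad dh+hd=x_r+x_{r'},\qquad hx_r=hx_{r'}.
\]
It follows that the involution $1+\lambda h$ conjugates $d+\lambda(x_r+x_{p'})$ into $d+\lambda(x_{r'}+x_{p'})$. Sliding $p$ to $p'$ in this way identifies $C_n$ with $n$ copies of $(C,d)$. Hence
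\[
\dim\Khr(T(n))\geq n\dim\Khr(T(\infty))-\dim\Khr(T(0)).
\]
Put $m=\sum_\gamma m_\gamma\Delta(\infty,s(\gamma))$. By (M1) and \eqref{eq:dim}, we have $2\dim\Khr(T(n))=nm+O(1)$ as $n\to\infty$. So $2\dim\Khr(T(\infty))\leq m$. An active component of slope $\infty$ would give the opposite strict inequality.
\end{proof}

\section{The gluing theorems}\label{sec:gluing}

Let $L=T_1\cup T_2$, and write $\Gamma_1=\Gamma(T_1^*)$ and $\Gamma_2=\Gamma(T_2)$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorems~4.30, 4.31, 6.19, and~6.20]{KWZ}}]\label{thm:KWZ}
Put $X_1=\A^\m(T_1)$ and $X_2=\A(T_2)$. Then $L$ is an A-link if and only if $X_1\cup X_2=\QP$ and the following hold for each $s\in\partial X_1\cap\partial X_2$:
\begin{enumerate}
\item[(R)] at most one of $\Gamma_1$ and $\Gamma_2$ has a special component of slope $s$;
\item[(R$_\star$)] in Heegaard Floer theory, $\HF(\gamma_1,\gamma_2)=0$ for all rational $\gamma_i\in\Gamma_i$ of slope $s$.
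\end{enumerate}
Unless both tangles are exceptional, the same holds with ``thin'' in place of ``an A-link'' and $\Theta$ in place of $\A$.
\end{theorem}

\subsection{Pretzel fillings}
Let $J$ have endpoints $s$ and $t$. By \cite[Table~1]{KWZ} and (M2), the multicurve $\Gamma(P_{J,s})$ consists of $\rr(t)$ together with special components of slope $s$. Since the complement of $J$ consists of thin fillings, its phases are the endpoints $\psi^-<\psi^+$ of a lift of $J$ to $\R$.

\begin{lemma}\label{lem:pretzel}
The link $P_{J,s}^*\cup T$ is thin if and only if $J\smallsetminus\{s\}\subset\Theta(T)$ and $\Gamma(T)$ has no special component of slope $s$. The same holds for A-links, with $\A(T)$ in place of $\Theta(T)$.
\end{lemma}

\begin{proof}
By (M4), the pairings between components of equal slope must vanish. They do so if and only if $\Gamma(T)$ has no special component of slope $s$ and no active component of slope $t$.

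The other pairings lie in one grading if and only if, after a shift, every non-integral difference $\phi(\gamma)-\psi^\pm$ with $\gamma\in\Gamma(T)$ lies in $(0,1)$. This says that all phases of $\Gamma(T)$ lie in $[\psi^+,\psi^-+1]$. By Lemma~\ref{lem:shape}(2), such a shift exists if and only if the interior of $J$ lies in $\Theta(T)$. In that case, $t\in\Theta(T)$ if and only if no active component has slope $t$. This proves the first statement. For the second, read all phases modulo $2$.
\end{proof}

The slopes at distance one from $s$ accumulate at $s$ from both sides. So the lemma gives:

\begin{corollary}\label{cor:star}
A slope $s$ lies in $\A_\star(T)$ if and only if $\A(T)$ is an interval whose closure contains $s$, and $\Gamma(T)$ has no special component of slope $s$. In particular, $\A_\star(T^*)=\A_\star^\m(T)$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
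Both sides of the equivalence imply $X_1\cup X_2=\QP$, so assume this. We first note:
\begin{equation}\label{eq:norat}
\text{no slope carries rational components of both $\Gamma_1$ and $\Gamma_2$.}
\end{equation}
In Heegaard Floer theory this follows from (M5), since the two tangles have different connectivity. In Khovanov theory such components would be active, and their slope would lie in neither $X_1$ nor $X_2$. In particular, (R$_\star$) is vacuous.

If $\A_\star(T_1^*)\cup\A_\star(T_2)=\QP$, then (R) holds at every slope by Corollary~\ref{cor:star}. So $L$ is an A-link.

Conversely, let $L$ be an A-link and let $s\in\QP$. If $s$ is interior to $X_1$ or $X_2$, it lies in the corresponding set $\A_\star$, by Lemma~\ref{lem:shape}(2) and Corollary~\ref{cor:star}. Otherwise $s\in\partial X_1\cap\partial X_2$, and by (R) some $\Gamma_i$ has no special component of slope $s$. If $X_i$ is an interval, Corollary~\ref{cor:star} applies again.

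The only other possibility is $X_i=\{s\}$. Then $\Gamma_i$ has a component of slope $s$, which must be rational. The other filling space is $\QP\smallsetminus\{s\}$, so the other multicurve has an active component of slope $s$. This contradicts \eqref{eq:norat}.
\end{proof}

\begin{remark}\label{rem:inhibited}
The assumption on the Conway sphere was used only for \eqref{eq:norat}. In Heegaard Floer theory, the theorem therefore also holds whenever neither multicurve has an inhibited component. We do not know whether it holds in general.
\end{remark}

\subsection{Thinness}
The grading computation in the next proof is that of \cite[Example~2.17]{KWZ}, expressed through the defect.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
We may assume that $L$ is an A-link. By (M4), all pairings between components of equal slope then vanish, so (R) and (R$_\star$) hold at every slope. If the tangles are not both exceptional, then (b) fails by Lemma~\ref{lem:defect}, and $L$ is thin if and only if (a) holds, by Theorem~\ref{thm:KWZ}.

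Suppose that both tangles are exceptional. Their thin filling spaces are finite by \eqref{eq:two}, so (a) fails. A component of $\Gamma_1$ whose slope does not occur in $\Gamma_2$ pairs with $\Gamma_2$ in two different gradings. Hence, if $L$ is thin, both multicurves have the same two slopes. By Lemma~\ref{lem:defect}, this is the condition $\partial\A^\m(T_1)=\partial\A(T_2)$, which we now assume.

Call the slopes $s$ and $s'$, labelled so that $k_2(s,s')$ is the defect of $T_2$. Here $k_i$ is defined by \eqref{eq:k} from the phases $\phi_i,\phi_i'$ of $\Gamma_i$. Shift the phases so that $\phi_1=\phi_2$. Then $\HH(L)$ is supported in the gradings
\[
\lfloor\phi_2'-\phi_1\rfloor=k_2(s,s')-1
\qquad\text{and}\qquad
\lfloor\phi_2-\phi_1'\rfloor=k_1(s',s)-1.
\]
Since $L$ is an A-link, $k_1(s',s)$ is even. It is therefore the defect of $T_1^*$, which equals that of $T_1$. So $L$ is thin if and only if the defects agree.

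Finally, each $\Gamma_i$ has an active component, by Theorem~\ref{thm:HFactive} or Proposition~\ref{prop:Khactive}. By (M4), no slope carries active components of both multicurves. So each $\Gamma_i$ has active components in exactly one of its two slopes, and the other slope is its unique thin filling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filling}]
In case (a), neither filling space is all of $\QP$, so neither is empty. Case (b) is covered by the last sentence of Theorem~\ref{thm:thin}.
\end{proof}

\begin{remark}\label{rem:fields}
Consider reduced Khovanov homology over an arbitrary field, with the basepoint at the distinguished tangle end. The multicurves remain linear and natural under twisting, and the results of \cite{KWZ} carry over \cite{KWZ26}. The proofs of Lemma~\ref{lem:defect} and Proposition~\ref{prop:Khactive} do not depend on the field. Hence Corollary~\ref{cor:two}, Theorem~\ref{thm:thin}, and Corollary~\ref{cor:filling} hold in this setting as well.
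\end{remark}

\section{Examples}\label{sec:examples}

We now construct tangles with prescribed filling spaces. The method is to apply the gluing theorems to different Conway spheres in the same link.

\subsection{Tangle sums}
Let $T+T'$ be the Conway sum, so that $Q_t+Q_n=Q_{t+n}$ for $n\in\Z$. The $\delta$-graded theories are invariant under mutation \cite{pqSym,Bloom,Wehrli}, and we identify mutants below. Thus summands may be reordered, and
\[
T\cup T'=(T+T')(0),\qquad (T+T')(\infty)=T(\infty)\mathbin{\#}T'(\infty).
\]
By the K\"unneth formula, a connected sum is thin if and only if both summands are. The same holds for A-links.

If $\det T(\infty)\neq0$, then $T$ has a Conway fraction $F(T)\in\Q$, characterized by
\[
\det T(p/q)=\det T(\infty)\cdot|qF(T)-p|.
\]
It is additive under sums, and $F(Q_t)=t$ \cite{Conway}. Thin links have non-zero determinant, so $F(T)\notin\Theta(T)$.

\begin{lemma}\label{lem:sum}
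Suppose that $\infty$ is an interior point of $\Theta(T)$. Let $t\in\Q$ and $M=T+Q_{-t}$. Then $\infty$ is an interior point of $\Theta(M)$, and $[\infty,0]\subset\Theta(M)$ if and only if $[\infty,t]\subset\Theta(T)$.
\end{lemma}

\begin{proof}
For $n\in\Z$ we have $M(n)=T(t+n)$, which is thin when $|n|$ is large. The link $M(\infty)=T(\infty)\mathbin{\#}Q_{-t}(\infty)$ is thin as well. By Lemma~\ref{lem:shape}(1), $\Theta(M)$ is an interval with $\infty$ in its interior.

For $S\in\{T,M\}$, the complement of $\Theta(S)$ is a bounded convex subset of $\Q$ containing $F(S)$. So $[\infty,r]\subset\Theta(S)$ if and only if $r\in\Theta(S)$ and $r<F(S)$. The lemma follows, since $M(0)=T(t)$ and $F(M)=F(T)-t$.
\end{proof}

\subsection{Cutting an interval}
Let $J=[\infty,0]$, and put $U=P_{J,\infty}^*$. Then $\Theta(U)=[\infty,0)$. Adding $U$ to a tangle cuts its thin interval at $\infty$:

\begin{proposition}\label{prop:cut}
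If $\infty$ is an interior point of $\Theta(T)$, then
\[
\Theta(T+U)=\{\infty\}\cup\{t\in\Q\mid[\infty,t]\subset\Theta(T)\}.
\]
\end{proposition}

\begin{proof}
The link $(T+U)(\infty)=T(\infty)\mathbin{\#}U(\infty)$ is thin. For $t\in\Q$, we have $(T+U)(t)=U\cup M$ with $M=T+Q_{-t}$. By Lemmas~\ref{lem:sum} and~\ref{lem:shape}(2), no component of $\Gamma(M)$ has slope $\infty$. By Lemma~\ref{lem:pretzel}, the link $U\cup M$ is therefore thin if and only if $[\infty,0]\subset\Theta(M)$. Now apply Lemma~\ref{lem:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
By Lemma~\ref{lem:shape}(1) and Corollary~\ref{cor:two}, a filling space is empty, a point, or an interval. If it is an open interval with distinct endpoints, both endpoints carry active components, by Lemma~\ref{lem:shape}(3). They then have the same connectivity, by (M5) or Lemma~\ref{lem:conn}, so their distance is even. Thus (1) and (2) each imply (3).

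For the converse, we may twist and mirror freely. By Lemma~\ref{lem:shape}(4), it suffices to realize each interval as a thin filling space.

\smallskip\noindent\textbf{Case 1: the empty set, points, and their complements.}
The torus knot $T_{3,4}$ is not an A-link in either theory, so tying it into a strand of any tangle makes both filling spaces empty. The tangle $T_{4_1}$ of \cite[Section~7.6]{KWZ} has $\Theta=\A=\{\infty\}$. Finally, $\Theta(Q_s)=\QP\smallsetminus\{s\}$.

\smallskip\noindent\textbf{Case 2: half-open intervals.}
Up to twisting and mirroring, the interval is $[\infty,b)$ with $b\in\Q$. This is $\Theta(Q_b+U)$, by Proposition~\ref{prop:cut}.

\smallskip\noindent\textbf{Case 3: closed intervals.}
We may assume that the interval is $[\infty,b]$. By Case~2, there is a tangle $T$ with $\Theta(T)=(b+1,b]$, an interval that has $\infty$ in its interior. Then $\Theta(T+U)=[\infty,b]$, by Proposition~\ref{prop:cut}.

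\smallskip\noindent\textbf{Case 4: open intervals.}
We may assume that the interval is $(\infty,a)$, where $a$ has even denominator. For $t\in\Q$, put $M_t=Q_a+Q_{-t}$. By Lemma~\ref{lem:sum}, $\Theta(M_t)$ is an interval with $\infty$ in its interior, and it contains $[\infty,0]$ when $t<a$.

The tangles $Q_{\pm a}$ have the connectivity of $\infty$, and hence so does $M_a$. Thus $\Gamma(M_a)$ has no active component of slope $0$. Moreover, $0=F(M_a)\notin\Theta(M_a)$. By Lemma~\ref{lem:shape}(3), $0$ is not an endpoint of $\Theta(M_a)$. So there is a rational number $u<0$ outside $\Theta(M_a)=\A(M_a)$.

Choose a rational number $\epsilon$ with $0<\epsilon<-u$. By Case~2, there is a tangle $S$ with $\Theta(S)=\A(S)=(\infty,\epsilon]$. Then $\Theta^\m(S)=[-\epsilon,\infty)$. Let $T=S+Q_a$, so that $T(t)=S\cup M_t$ for $t\in\Q$.
\begin{itemize}
\item If $t<a$, the interiors of $\Theta^\m(S)$ and $\Theta(M_t)$ cover $\QP$. So $T(t)$ is thin, by \cite[Corollary~1.16]{KWZ}.
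\item The slope $u$ lies in neither $\A^\m(S)$ nor $\A(M_a)$. So $T(a)$ is not thin, by Theorem~\ref{thm:KWZ}.
\item The link $T(\infty)=S(\infty)\mathbin{\#}Q_a(\infty)$ is not thin, because $S(\infty)$ is not.
\end{itemize}
Thus $\Theta(T)$ is an interval that contains $(\infty,a)$ but neither of its endpoints. Hence $\Theta(T)=(\infty,a)$.
\end{proof}

\subsection{Both refinements are needed}

\begin{example}\label{exa:necessary}
Rational filling spaces alone do not decide whether a knot is thin. Keep $J=[\infty,0]$ and put $W=P_{J,0}^*$, so that $\Theta(W)=(\infty,0]$.

For $t\in\Q$ we have $(W+U)(t)=W\cup(Q_{-t}+U)$, and $\Theta(Q_{-t}+U)=[\infty,-t)$. By Lemma~\ref{lem:pretzel}, this link is thin exactly when $t\leq0$. Indeed, for $t<0$ the slope $0$ is interior to $[\infty,-t)$, and for $t=0$ we use that $\Gamma(U)$ has no special component of slope $0$. The link $(W+U)(\infty)=W(\infty)\mathbin{\#}U(\infty)$ is not thin. So $W$ and $W+U$ have the same thin filling space, and by Lemma~\ref{lem:shape}(4) the same A-link filling space.

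The knot $W\cup U=(W+U)(0)$ is thin. However, the knot $(W+U)\cup U=W\cup(U+U)$ is not an A-link. If it were, Lemma~\ref{lem:pretzel} would give $-1\in\A(U+U)$, so that $U\cup(U+Q_1)$ would be an A-link. The same lemma forbids this, because $\Gamma(U+Q_1)$ has a special component of slope $\infty$.
\end{example}

\begin{example}
As observed in \cite[Example~7.15]{KWZ}, two Heegaard Floer exceptional tangles can form a thin link, so alternative (b) of Theorem~\ref{thm:thin} does occur. The exceptional tangle $T$ of that example has a rational component of slope $-5/2$ and special components of slope $\infty$. The matrix $\left(\begin{smallmatrix}-5&-13\\2&5\end{smallmatrix}\right)\in SL(2,\Z)$ exchanges these two slopes. Let $T'$ be the result of twisting $T$ accordingly. In $(T')^*\cup T$, components of equal slope have different types, the intervals of A-link fillings are complementary, and the defects agree. So this link is thin, although each tangle has just one thin rational filling.
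\end{example}

\end{document}
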